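\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\FPos}{\mathrm{FPos}}
\newcommand{\VPos}{\mathrm{VPos}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\low}{\leadsto^{*}}
\newcommand{\cc}{=^{cc}_{S}}
\newcommand{\rul}[1]{\textbf{#1}}

\title{A short proof of confluence for layered rewrite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Jouannaud and Ogawa proved that a rank non-increasing layered rewrite
system is confluent when its realizable cyclic critical pairs have
cyclic-joinable decreasing diagrams. We give a shorter proof under the same
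hypotheses. Our induction bounds the rank of the contracted redexes instead of
the rank of terms. It thereby provides a congruence on all terms, modulo which
every unification rule is sound for overlap-free equations. This replaces both
the theory of most general cyclic unifiers and the tracking of linearized
variables through unification. The only result used without proof is van
Oostrom's theorem on decreasing diagrams.
\end{abstract}

\section{Introduction}

For a terminating rewrite system, confluence is a matter of joining critical
pairs. Once termination and left-linearity are both given up, a system can fail
to be confluent without having any critical pair~\cite{Huet}.

Criteria for such systems restrict the duplication of variables~\cite{TO}, ask
rules to preserve depth~\cite{GOO}, assume relative termination~\cite{KH},
decompose terms into layers~\cite{FMZO}, or restrict where defined symbols may
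occur~\cite{SOO}. Liu, Jouannaud and Ogawa~\cite{LJO} gave a criterion based on
critical pairs, which may arise from overlaps in infinite trees: \emph{a rank
non-increasing layered system is confluent if its realizable cyclic critical
pairs have cyclic-joinable decreasing diagrams.}

Their proof, the only one we know of, is an induction on the rank of terms. The
induction hypothesis concerns conversions among terms of bounded rank, and these
are not closed under contexts. To treat a critical peak, the proof carries five
invariants through the unification algorithm, using linearized copies of the
equations that are updated at each step. It then relates the outcome to the
critical pair through a theory of cyclic unifiers, cyclic solutions and most
general cyclic unifiers.

We prove the same theorem with a different induction. Let $\to_n$ contract
redexes of rank at most $n$ \emph{in arbitrary terms}. We show that each $\to_n$
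is confluent. The induction hypothesis then makes convertibility by $\to_n$ a
congruence, in which the symbols of an overlap-free term behave as free
constructors. The substitution of a critical peak is a unifier modulo this
congruence, and it remains one under the unification rules for the same reasons
that an ordinary unifier does. This is Lemma~\ref{l:unif}, which mentions neither
ranks nor linearized variables, and which is all that we need to know about
unifiers. The same congruence absorbs the cyclic equations in the critical
diagrams.

We keep from~\cite{LJO} the notions in the statement, the labels, the case
distinction on peaks, and the idea of joining the several values of a variable.
Sub-rewriting is due to Liu, Dershowitz and Jouannaud~\cite{LDJ}, and we use it
in the form given in~\cite{LJO}. Proving confluence of each stage of a stratified
relation is familiar from level-confluence in conditional rewriting~\cite{SMI}.
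Kahrs and Smith~\cite{KS}, in their work on unique normal forms, connect
unification over infinite trees with equivalences that respect constructors;
Lemma~\ref{l:unif} is in the same spirit.

Sections~\ref{s:terms} to~\ref{s:unif} set up terms, decreasing diagrams,
sub-rewriting and unification. Section~\ref{s:layer} contains the lemmas on
layered systems and the proof of the theorem.

\section{Terms, shapes, and rewriting}
\label{s:terms}

Terms are finite and built from function symbols and a set $\X$ of variables. We
write $\Var(t)$ for the variables of $t$, $\FPos(t)$ and $\VPos(t)$ for its
function and variable positions, $\Lambda$ for the root position, $t|_p$ for the
subterm at $p$, and $t[u]_p$ for its replacement by $u$. The size $|t|$ counts
occurrences of function symbols.

A term $t$ \emph{has shape} $u$ if it carries the same symbol as $u$ at every
position of $\FPos(u)$. Equivalently, $t$ is an instance of the linearization of
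$u$. Two terms $u,v$ are \emph{compatible} if some term has both shapes, that is,
if variable-disjoint linearizations of $u$ and $v$ are unifiable.

Throughout, $R$ is a set of rules $l\to r$ with $l\notin\X$ and
$\Var(r)\subseteq\Var(l)$. We write $\to$ for its rewrite relation and $\tto$ for
the reflexive transitive closure of $\to$. A \emph{linearized redex} is a term
that has the shape of some lefthand side. Relations on terms extend to
substitutions pointwise.

\section{Labels and decreasing diagrams}
\label{s:dd}

Consider a relation whose steps carry labels from a set with a well-founded
order $<$.

\begin{definition}
A word of labels is \emph{$(\alpha,\beta)$-decreasing} if it consists of labels
$<\alpha$, then at most one label $\le\beta$, then labels each of which is
$<\alpha$ or $<\beta$. A local peak, made of a step from $u$ to $v$ labelled
$\alpha$ and a step from $u$ to $w$ labelled $\beta$, is \emph{decreasing} if $v$
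and $w$ reach a common reduct by derivations whose words of labels are
$(\alpha,\beta)$-decreasing and $(\beta,\alpha)$-decreasing respectively.
\end{definition}

\begin{theorem}[van Oostrom~\cite{vO}]
\label{t:dd}
A labelled relation is confluent if all its local peaks are decreasing.
\end{theorem}

The usual formulation has ``equal to $\beta$'' in place of ``$\le\beta$''. This
defines the same words, as a smaller label can join the last block. A word stays
$(\alpha,\beta)$-decreasing when its labels are lowered, and when labels
$<\alpha$ are added at either end. A peak is decreasing in particular when it can
be joined using only labels $<\alpha$.

\section{Sub-rewriting}
\label{s:sub}

The system $\mathrm{NKH}=\{f(x,x)\to a,\ f(x,c(x))\to b,\ e\to c(e)\}$
of~\cite{Huet} is locally confluent, yet $f(e,e)$ reduces to both normal forms
$a$ and $b$. The divergence becomes a local peak if the steps that prepare a
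redex are counted as part of its contraction.

\begin{definition}[Sub-rewriting~\cite{LDJ,LJO}]
We write $u\Rightarrow u[r\sigma]_p$, for a rule $l\to r$, if $u|_p$ has shape
$l$ and $u|_{p\cdot o}\tto (l|_o)\sigma$ for every $o\in\VPos(l)$.
\end{definition}

Every plain step is a sub-rewriting step, and every sub-rewriting step at $p$
comes from a derivation $u|_p\tto l\sigma\to r\sigma$. In our proof, the
preparatory steps will belong to a part of $\to$ already known to be confluent.

\begin{definition}
A \emph{base} is a set of instances $l\sigma\to r\sigma$ of rules of $R$ such
that the relation $\leadsto$, which replaces such an $l\sigma$ by $r\sigma$ in
any context, is confluent. We write $\equiv$ for the equivalence generated by
$\leadsto$. A term $t$ is a \emph{loose $\sigma$-instance} of $u$ if it has shape
$u$ and $t|_o\equiv(u|_o)\sigma$ for every $o\in\VPos(u)$.
\end{definition}

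The relation $\equiv$ is a congruence, and it coincides with joinability by
$\leadsto$. It need not be closed under substitutions.

\begin{lemma}[Equalization]
\label{l:eq}
Given a base, let $t_1,\dots,t_k$ be loose $\sigma$-instances of
$u_1,\dots,u_k$. There is a substitution $\rho$ such that $\sigma\low\rho$ and
$t_h|_o\low(u_h|_o)\rho$ for all $h$ and all $o\in\VPos(u_h)$. In particular
$t_h\low u_h\rho$.
\end{lemma}

\begin{proof}
For each variable $x$, the term $x\sigma$ and the finitely many $t_h|_o$ with
$u_h|_o=x$ are pairwise equivalent. Let $x\rho$ be a common reduct of them,
taking $x\rho=x\sigma$ if $x$ occurs in no $u_h$.
\end{proof}

\section{Cyclic unification}
\label{s:unif}

A \emph{problem} is a finite conjunction of oriented equations between terms, or
the failure symbol $\bot$. Cyclic critical pairs are defined in~\cite{LJO} by the
rules of Figure~\ref{f:unif}, a variant of unification without
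occur-check~\cite{Col,JK}.

\begin{figure}[ht]
\hrule
\small
\[
\begin{array}{llcll}
\rul{Remove} & s=s\land P &\vdash& P\\
\rul{Decomp} & f(\vec s)=f(\vec t)\land P &\vdash& \vec s=\vec t\land P\\
\rul{Conflict} & f(\vec s)=f'(\vec t)\land P &\vdash& \bot & f\ne f'\\
\rul{Choose} & y=x\land P &\vdash& x=y\land P & x\notin\Var(P),\ y\in\Var(P)\\
\rul{Coalesce} & x=y\land P &\vdash& x=y\land P\{x\mapsto y\}
   & x,y\in\Var(P),\ x\ne y\\
\rul{Swap} & s=x\land P &\vdash& x=s\land P & s\notin\X\\
\rul{Merge} & x=s\land x=t\land P &\vdash& x=s\land s=t\land P & 0<|s|\le|t|\\
\rul{Replace} & x=s\land P &\vdash& x=s\land P\{x\mapsto s\}
   & x\in\Var(P)\setminus\Var(s),\ s\notin\X\\
\rul{Merep} & y=x\land x=s\land P &\vdash& y=s\land x=s\land P
   & x\in\Var(s),\ s\notin\X,\ y\notin\Var(s,P)
\end{array}
\]
\hrule
\caption{The unification rules of~\cite{LJO}. The letters $x,y$ denote variables,
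and \rul{Merep} is used only when no other rule applies.}
\label{f:unif}
\end{figure}

\begin{definition}
A \emph{solved form} of $P$ is a problem
$S=(\vec x=\vec u\land\vec y=\vec v)$ derivable from $P$, in which the variables
$\vec x,\vec y$ are pairwise distinct, no $u_h$ contains any of them, and each
$v_h$ is a non-variable term containing some variable of $\vec y$ and none of
$\vec x$. The equations $\vec x=\vec u$ are \emph{finite} and the equations
$\vec y=\vec v$ are \emph{cyclic}. We write $\eta_S$ for the substitution
$\{\vec x\mapsto\vec u\}$, and $\cc$ for the least congruence on terms containing
the cyclic equations, whose variables are thus treated as constants.
\end{definition}

Note that $\eta_S$ leaves the cyclic equations unchanged.

\begin{example}[NKH]
\label{e:nkh}
\rul{Decomp}, \rul{Replace} and \rul{Swap} take $f(x,x)=f(y,c(y))$ to the solved
form $x=c(y)\land y=c(y)$. Both of its equations are cyclic.
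\end{example}

The next lemma only guarantees that the rules return a result. It appears
in~\cite{LJO}, with a standard argument adapted from~\cite{JK}, and we include a
proof to remain self-contained.

\begin{lemma}
\label{l:term}
From every problem one can derive $\bot$ or a solved form.
\end{lemma}

\begin{proof}
Call a variable \emph{solved} if it is the left side of an equation and has no
other occurrence. Give $s=t$ the weight $\langle\max(|s|,|t|),k\rangle$, ordered
lexicographically, where $k=2$ if only $t$ is a variable, $k=1$ if only $s$ is,
and $k=0$ otherwise. No rule introduces a variable, and solved variables stay
solved. \rul{Choose}, \rul{Coalesce} and \rul{Replace} solve one more variable,
while \rul{Remove}, \rul{Decomp}, \rul{Swap} and \rul{Merge} decrease the
multiset of weights. So the rules other than \rul{Merep} terminate.

Suppose they stop at a problem other than $\bot$. Each equation is then $x=s$
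with $s\ne x$. If $x\notin\Var(s)$, then $x$ is solved, or else \rul{Replace},
\rul{Coalesce} or \rul{Choose} would apply. Call the other equations
\emph{loops}. They have distinct left sides, by \rul{Merge}. Only \rul{Merep} can
apply to a problem of this form. It preserves the form and removes an equation
between two variables, so it terminates too. At the end, declare cyclic the
equations whose right side contains the left side of a loop. None of these right
sides is a variable, since \rul{Merep} does not apply. This is a solved form.
\end{proof}

\section{Layered systems}
\label{s:layer}

\begin{definition}
A term is \emph{overlap-free} (OF) if none of its non-variable subterms is
compatible with a lefthand side. It is \emph{subterm overlap-free} (SOF) if its
immediate subterms are OF.

An \emph{overlap} consists of variable-disjoint copies $l\to r$ and $g\to d$ of
rules, and a position $p\in\FPos(l)$ such that $l|_p$ and $g$ are compatible. It
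is \emph{trivial} if $p=\Lambda$ and both are copies of the same rule. The system
$R$ is \emph{layered} if $l|_p$ and $g$ are SOF in every non-trivial overlap.
\end{definition}

This is condition (DLO) of~\cite{LJO}. We exempt trivial overlaps explicitly, as
the examples of that paper require; the exemption can only enlarge the class.

\subsection*{Ranks}

If $t$ has shape $u$, let $m_u(t)=\max\{\rk(t|_o):o\in\VPos(u)\}$, where
$\max\emptyset=0$ and $\rk$ is defined as follows by induction on terms.

\begin{definition}
\label{d:rank}
If $t$ is not a linearized redex, its \emph{rank} $\rk(t)$ is the maximal rank of
its immediate subterms. Otherwise
\[
\rk(t)=1+\max\{m_l(t): l\to r\in R\text{ and $t$ has shape $l$}\}.
\]
The system $R$ is \emph{rank non-increasing} if $u\to v$ implies
$\rk(u)\ge\rk(v)$.
\end{definition}

In particular, if $t$ has the shape of a lefthand side $l$, its subterms at the
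variable positions of $l$ have rank less than $\rk(t)$.

\begin{lemma}
\label{l:rank}
Let $R$ be layered.
\begin{enumerate}
\item[(i)] If $t$ has the shape of a lefthand side $l$, $p\in\FPos(l)$, and
$t|_p$ is a linearized redex, then $\rk(t|_p)=1+m_{l|_p}(t|_p)$. Hence
$\rk(t|_p)\le\rk(t)$, with equality if the context $l[\cdot]_p$ contains no
variable.
\item[(ii)] The rank of a subterm of $t$ is at most $\rk(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u$ is OF and $s$ has shape $u$, then $s$ has no linearized redex at a
position of $\FPos(u)$, so $\rk(s)=m_u(s)$. Therefore, if $u$ is a non-variable
SOF term, $m_u(s)$ is the maximal rank of the immediate subterms of $s$, which
does not depend on $u$. Now let $t|_p$ have the shape of a lefthand side $g$.
Either this overlap is trivial, or $l|_p$ and $g$ are both SOF. In both cases
$m_g(t|_p)=m_{l|_p}(t|_p)$, which proves the formula. The last claim follows by
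comparing it with the formula at $\Lambda$.

(ii) It suffices to treat immediate subterms, and we may assume that $t$ has the
shape of a lefthand side $l$. We show $\rk(t|_p)\le\rk(t)$ for all positions $p$
of $l$, from the leaves upwards. At a variable position this holds by definition.
At a function position it follows from (i) if $t|_p$ is a linearized redex, and
from the induction hypothesis otherwise.
\end{proof}

\subsection*{Unification modulo a base}

\begin{lemma}
\label{l:of}
Let $u$ be OF.
\begin{enumerate}
\item[(i)] In a derivation from $u\sigma$, every step takes place at or below a
variable position of $u$.
\item[(ii)] The subterms of $u$ are OF, and so is $u\{x\mapsto s\}$ whenever $s$
is OF.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A term of shape $u$ has no redex at a position of $\FPos(u)$, and steps
elsewhere preserve that shape. (ii) The first claim is immediate. A non-variable
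subterm of $u\{x\mapsto s\}$ is a subterm of $s$ or an instance of a non-variable
subterm $u'$ of $u$, and a term compatible with an instance of $u'$ is compatible
with $u'$.
\end{proof}

\begin{lemma}[Unification]
\label{l:unif}
Given a base, let $s=f(s_1,\dots,s_k)$ and $t=f(t_1,\dots,t_k)$ be SOF, with
$s_h\sigma\equiv t_h\sigma$ for all $h$. Then $s=t$ has a solved form. For every
solved form $S$ of $s=t$, there is a substitution $\rho$ such that
\[
\sigma\low\eta_S\rho
\qquad\text{and}\qquad
y\rho\equiv v\rho\ \text{ for each cyclic equation $y=v$ of $S$.}
\]
\end{lemma}

\begin{proof}
Call an equation $a=b$ \emph{valid} if $a$ and $b$ are OF and
$a\sigma\equiv b\sigma$. Only \rul{Decomp} or \rul{Remove} can apply to $s=t$,
and either leaves a conjunction of valid equations. Every rule preserves this
property:
\begin{itemize}
\item \rul{Remove}, \rul{Choose}, \rul{Swap}, \rul{Merge} and \rul{Merep} do so
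because $\equiv$ is an equivalence.
\item \rul{Coalesce} and \rul{Replace} do so because $\equiv$ is a congruence,
and by Lemma~\ref{l:of}(ii).
\item If $a=b$ is valid and neither side is a variable, then $a\sigma$ and
$b\sigma$ are joinable by $\leadsto$, without root steps by Lemma~\ref{l:of}(i).
So the root symbols agree and corresponding arguments are equivalent. Thus
\rul{Conflict} does not apply, and \rul{Decomp} yields valid equations.
\end{itemize}
Hence a solved form exists by Lemma~\ref{l:term}, and every solved form $S$
consists of valid equations.

For each finite equation $x=u$ of $S$, take a common $\leadsto$-reduct $w_x$ of
$x\sigma$ and $u\sigma$. By Lemma~\ref{l:of}(i), it is a loose $\sigma$-instance
of $u$. Lemma~\ref{l:eq}, applied to all the $w_x$ together, gives $\rho$ with
$\sigma\low\rho$ and $x\sigma\low w_x\low u\rho=x\eta_S\rho$. Every other
variable $z$ satisfies $z\sigma\low z\rho=z\eta_S\rho$. Finally, a cyclic
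equation satisfies $y\rho\equiv y\sigma\equiv v\sigma\equiv v\rho$.
\end{proof}

\subsection*{Confluence from cyclic critical pairs}

Assign to each rule a natural number, its \emph{index}; rules may share an index.
For each non-trivial overlap whose equation $l|_p=g$ has a solved form, fix one
such form $S$, in any way.

\begin{definition}[\cite{LJO}]
\label{d:cp}
Let the rules $l\to r$ and $g\to d$ of this overlap have indexes $i$ and $j$. Its
\emph{cyclic critical pair} is $\langle r\eta_S,\ l[d]_p\eta_S\rangle$. The pair
is \emph{realizable} if, for some substitution $\theta$, the terms $y\theta$ and
$v\theta$ are joinable for each cyclic equation $y=v$ of $S$. A
\emph{cyclic-joinable decreasing diagram} for the pair consists of derivations
\[
r\eta_S\tto^{I}s,\qquad l[d]_p\eta_S\tto^{J}t,\qquad\text{with } s\cc t,
\]
whose words of indexes $I$ and $J$ are $(i,j)$-decreasing and $(j,i)$-decreasing
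respectively. If the context $l[\cdot]_p$ contains a variable, all indexes in $I$
and $J$ must moreover be less than $i$.
\end{definition}

\begin{theorem}[Liu, Jouannaud and Ogawa~\cite{LJO}]
\label{t:main}
Let $R$ be layered and rank non-increasing. If every realizable cyclic critical
pair of $R$ has a cyclic-joinable decreasing diagram, then $R$ is confluent.
\end{theorem}

\begin{proof}
The \emph{rank} of a plain or sub-rewriting step from $u$ at $p$ is $\rk(u|_p)$,
which is at least $1$. Its \emph{label} is $\langle\rk(u|_p),i\rangle$, where $i$
is the index of the rule. Labels are ordered lexicographically, and they do not
change when a step is put in a context. Let $\to_n$ and $\Rightarrow_n$ consist
of the plain and the sub-rewriting steps of rank at most $n$, \emph{on all
terms}. Rank non-increasingness and Lemma~\ref{l:rank}(ii) give:
\begin{equation}
\label{e:bound}
\text{a derivation from a term of rank at most $n$ uses only steps of $\to_n$.}
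\tag{$*$}
\end{equation}
So it suffices to prove that $\to_N$ is confluent for every $N$, which we do by
strong induction on $N$. By~\eqref{e:bound}, we have
${\to_N}\subseteq{\Rightarrow_N}\subseteq{\to_N^*}$. By Theorem~\ref{t:dd}, it
therefore suffices to show that each local peak
$v\Leftarrow_N u\Rightarrow_N w$, with labels $\alpha$ and $\beta$, is
decreasing. The joining steps then have labels $\le\alpha$ or $\le\beta$, so they
belong to $\Rightarrow_N$.

Steps at disjoint positions commute and keep their labels. Otherwise, by symmetry
and after removing a context, we may assume that the first step applies $l\to r$
at the root, with $\alpha=\langle n+1,i\rangle$, and that the second applies
$g\to d$ at $p$, with $\beta=\langle m,j\rangle$. Here $m\le n+1\le N$ by
Lemma~\ref{l:rank}(ii). We rename the rules apart, so that one substitution
$\sigma$ serves for both: $v=r\sigma$ and $w=u[d\sigma]_p$.

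By the induction hypothesis, the rule instances whose redex has rank at most $n$
form a base, whose relation $\leadsto$ is $\to_n$. Its steps have labels
$<\alpha$. The subterms of $u$ at the variable positions of $l$, and those of
$u|_p$ at the variable positions of $g$, have rank at most $n$.
By~\eqref{e:bound},
\begin{equation}
\label{e:prep}
u|_o\low(l|_o)\sigma\ \ (o\in\VPos(l)),
\qquad
u|_{p\cdot o}\low(g|_o)\sigma\ \ (o\in\VPos(g)).
\tag{$**$}
\end{equation}

\emph{Case 1: $p$ is at or below some $o\in\VPos(l)$.}
Then $u|_o\low w|_o$ by~\eqref{e:bound}, so $w$ is a loose $\sigma$-instance of
$l$ by~\eqref{e:prep}. Lemma~\ref{l:eq} gives $\rho$ with $v=r\sigma\low r\rho$
and $w\Rightarrow r\rho$. The latter step has label
$\langle\rk(w),i\rangle\le\alpha$, so the peak is decreasing.

In the remaining cases $p\in\FPos(l)$. Since $u|_p$ has both shapes $l|_p$ and
$g$, we have an overlap.

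\emph{Case 2: the overlap is trivial.}
By~\eqref{e:prep}, $\sigma$ takes equivalent values on corresponding variables of
the two copies of the rule. So $v\equiv w$, and the peak is joined by steps of
$\leadsto$.

\emph{Case 3: the overlap is not trivial.}
Then $l|_p$ and $g$ are SOF and have the same root symbol. By~\eqref{e:prep},
$u|_p$ reduces to both $(l|_p)\sigma$ and $g\sigma$ by steps of $\leadsto$ below
the root, so their corresponding arguments are equivalent. Lemma~\ref{l:unif}
shows that a solved form $S$ has been fixed for this overlap, and provides a
substitution $\rho$ for it. This $\rho$ realizes the cyclic critical pair, which
therefore has a diagram as in Definition~\ref{d:cp}. Instantiating the diagram by
$\rho$, and using~\eqref{e:prep} at the variable positions of $l[\cdot]_p$, we
get
\[
v=r\sigma\low r\eta_S\rho\tto^{I}s\rho,
\qquad
w\low l[d]_p\sigma\low l[d]_p\eta_S\rho\tto^{J}t\rho.
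\]
The relation $\{(a,b):a\rho\equiv b\rho\}$ is a congruence containing the cyclic
equations, so it contains $\cc$. Hence $s\rho$ and $t\rho$ are joinable by
$\leadsto$, which closes the peak.

It remains to check the labels. All these terms are reducts of $u$, so
by~\eqref{e:bound} a step of index $k$ in $I$ or $J$ has label at most
$\langle n+1,k\rangle$. If $l[\cdot]_p$ contains a variable, then $k<i$, and all
labels are $<\alpha$. If it does not, then $m=n+1$ by Lemma~\ref{l:rank}(i). The
words of labels along $I$ and $J$ are then $(\alpha,\beta)$-decreasing and
$(\beta,\alpha)$-decreasing respectively, and the steps of $\leadsto$ at their
ends have labels below both $\alpha$ and $\beta$. In either case the peak is
decreasing.
\end{proof}

\begin{example}[NKH]
Give index $1$ to the rules of NKH, and add $a\to b$ with index $0$. The only
non-trivial overlaps are the root overlaps of the two rules for $f$, and the
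system is layered. The rank of a term is the largest number of occurrences of
$f$, $e$ and $a$ on a path, which no step increases. The cyclic critical pairs
are $\langle a,b\rangle$ and $\langle b,a\rangle$, and the new rule joins them
decreasingly. So the extended system is confluent.
\end{example}

It matters that solved forms are \emph{derived} by the rules, as in the proof of
Lemma~\ref{l:unif}. Having the right solutions in infinite trees is not enough.

\begin{example}
The system $\{f(x,x)\to a,\ f(y,c(c(y)))\to b,\ e\to c(c(e))\}$ is layered, rank
non-increasing and not confluent. Unification yields
$x=c(c(y))\land y=c(c(y))$, which is realized by mapping $x$ and $y$ to $e$. The
problem $x=c(y)\land y=c(y)$ has the same solution in infinite trees. It cannot
be realized, because rewriting preserves the parity of the number of leading
symbols $c$.
\end{example}

\section{Conclusion}

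Bounding the rank of steps turns the induction hypothesis into a congruence on
all terms, and soundness of the unification rules modulo that congruence is all
that a critical peak requires. The proof shows that every $\to_n$ is confluent,
and that one solved form per overlap suffices. It also separates the roles of the
hypotheses. Lemmas~\ref{l:eq} and~\ref{l:unif} hold for any rewrite system and
any base. The rank enters only through its non-increase, its strict decrease at
the variables of a lefthand side, and the comparisons in Lemma~\ref{l:rank}. Any
other measure into the natural numbers that is positive on linearized redexes and
has these properties could take its place.

\begin{thebibliography}{99}

\bibitem{Col}
A.~Colmerauer.
Equations and inequations on finite and infinite trees.
In \emph{Proc.\ FGCS}, 1984.

\bibitem{FMZO}
B.~Felgenhauer, A.~Middeldorp, H.~Zankl and V.~van Oostrom.
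Layer systems for proving confluence.
\emph{ACM Transactions on Computational Logic}, 16(2), 2015. arXiv:1404.1225.

\bibitem{GOO}
H.~Gomi, M.~Oyamaguchi and Y.~Ohta.
On the Church-Rosser property of root-E-overlapping and strongly
depth-preserving term rewriting systems.
\emph{Transactions of the IPSJ}, 39(4), 1998.

\bibitem{Huet}
G.~Huet.
Confluent reductions: abstract properties and applications to term rewriting
systems.
\emph{Journal of the ACM}, 27(4):797--821, 1980.

\bibitem{JK}
J.-P.~Jouannaud and C.~Kirchner.
Solving equations in abstract algebras: a rule-based survey of unification.
In \emph{Computational Logic: Essays in Honor of Alan Robinson}. MIT Press, 1991.

\bibitem{KS}
S.~Kahrs and C.~Smith.
Non-$\omega$-overlapping TRSs are UN.
In \emph{Proc.\ FSCD}, LIPIcs 52, pages 22:1--22:17, 2016.

\bibitem{KH}
D.~Klein and N.~Hirokawa.
Confluence of non-left-linear TRSs via relative termination.
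In \emph{Proc.\ LPAR-18}, 2012.

\bibitem{LDJ}
J.~Liu, N.~Dershowitz and J.-P.~Jouannaud.
Confluence by critical pair analysis.
In \emph{Proc.\ RTA-TLCA}, 2014.

\bibitem{LJO}
J.~Liu, J.-P.~Jouannaud and M.~Ogawa.
Confluence of layered rewrite systems.
In \emph{Proc.\ CSL}, LIPIcs 41, pages 423--440, 2015. arXiv:1509.04699.

\bibitem{vO}
V.~van Oostrom.
Confluence by decreasing diagrams.
\emph{Theoretical Computer Science}, 126(2):259--280, 1994.

\bibitem{SOO}
M.~Sakai, M.~Ogawa and M.~Oyamaguchi.
A new method for proving confluence on abstract reduction systems: confluence of
non-E-overlapping weakly-shallow TRSs.
arXiv:2610.09572, 2026.

\bibitem{SMI}
T.~Suzuki, A.~Middeldorp and T.~Ida.
Level-confluence of conditional rewrite systems with extra variables in
right-hand sides.
In \emph{Proc.\ RTA}, 1995.

\bibitem{TO}
Y.~Toyama and M.~Oyamaguchi.
Church-Rosser property and unique normal form property of non-duplicating term
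rewriting systems.
In \emph{Proc.\ CTRS}, 1994.

\end{thebibliography}

\end{document}
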